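# Bounded saturation of a single 0-1 matrix is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fulek and Keszegh proved that the saturation function of every 0-1 matrix pattern is either bounded or linear, and asked whether an algorithm can tell which. We prove that no such algorithm exists, even for a single pattern with no empty row or column. Moreover, no computable function of the size of the pattern bounds the saturation function in the bounded case.

## 1. Introduction

All matrices are 0-1 matrices, and *entry* means 1-entry. The *weight* of a matrix, row or column is its number of entries. Rows are ordered from top to bottom, and columns from left to right.

An *embedding* of a pattern $P$ in a matrix $M$ is a pair of strictly increasing maps, on rows and on columns, that takes entries to entries. If there is none, $M$ *avoids* $P$. The matrix $M$ is *saturating* if it avoids $P$ but adding any new entry creates an embedding. The least weight of a saturating $n\times n$ matrix is $\mathrm{sat}(P,n)$.

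Suppose that $M$ avoids $P$. An empty row or column of $M$ is *expandable* if adding an entry anywhere in it creates an embedding. We call $M$ a *vertical witness* if it has an expandable row, and a *witness* if it also has an expandable column.

### Previous results

Brualdi and Cao [5] introduced saturation for matrix patterns. Fulek and Keszegh [6] proved that $\mathrm{sat}(P,n)$ is always $O(1)$ or $\Theta(n)$. They asked whether the alternative is decidable or, equivalently, whether the size of a smallest witness has a computable bound. The main advances on the classification have been the following.

- Geneson [7] proved that almost all permutation matrices have bounded saturation function.
- Berendsohn [1] proved that a permutation matrix has bounded saturation function exactly when it is indecomposable. In that case $\mathrm{sat}(P,n)\le 9k^4$ for a $k\times k$ pattern.
- Brahms, Duan, Geneson and Greene [3] classified the patterns with at most four entries or of size at most $4\times4$. They also proved decidability when the host matrix has a given number of rows, and suggested that a computable bound may exist in general.

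Bošković and Keszegh [2] list the general classification as open in October 2026. The analogous problem is decidable for graphs [8] and for oriented graphs [2]. Undecidability is known for other questions about forbidden substructures, for example [4, 9], but we do not use those results.

### New results

Let $\|P\|$ be the larger dimension of $P$.

**Theorem 1.** *There is a polynomial-time algorithm that turns a two-counter machine into a pattern $P$, without empty rows or columns, with the following properties. Let $T\in\mathbb N\cup\{\infty\}$ be the running time of the machine from zero counters.*

*(a) Every vertical witness for $P$ has weight at least $T$. In particular, there is none if $T=\infty$.*

*(b) If $T<\infty$, then $P$ has a witness $M$ with $\|M\|\le (T+9)\|P\|$.*

*Consequently, for every $n$,*
$$\min(n,T)\ \le\ \mathrm{sat}(P,n)\ \le\ (T+9)^2\|P\|^2. \tag{1}$$

The deduction of (1) is the standard witness argument of [1, 6]. A saturating $n\times n$ matrix of weight less than $n$ has an empty row, so it is a vertical witness. This gives the lower bound.

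For the upper bound, add entries to $M$ until it is saturating. Its expandable row and column stay empty. Since $P$ has no empty row or column, duplicating them preserves saturation. Thus $\mathrm{sat}(P,n)\le\|M\|^2$ for $n\ge\|M\|$, and this bound is trivial for smaller $n$.

**Corollary 2.** *The following hold already for patterns without empty rows or columns.*

1. *It is undecidable whether $\mathrm{sat}(P,n)=O(1)$. More precisely, this problem is $\Sigma^0_1$-complete. So is the existence of a vertical witness.*
2. *Among patterns with bounded saturation function, no computable function of $\|P\|$ bounds $\liminf_n\mathrm{sat}(P,n)$ or the size of a smallest witness.*
3. *If ZFC is consistent, there is a pattern whose saturation function is linear, but not provably so in ZFC.*

*Proof.* By the argument above, boundedness is equivalent to the existence of a witness. Witnesses and vertical witnesses are finite, checkable certificates. Halting of two-counter machines from zero counters is $\Sigma_1^0$-complete [10], so Theorem 1 gives the first statement.

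Either bound in the second statement would give a computable bound on every finite $T$, and would therefore decide halting.

Finally, ZFC proves boundedness whenever it is true, by checking a witness. If ZFC were consistent and also proved every true instance of linearity, searching through proofs would decide the problem. ∎

Thus Berendsohn's theorem has no effective extension to all patterns.

### Outline

Call an entry a *leaf* if it is alone in its row. An expandable row must be covered by a chain of copies of $P$, each missing one leaf. The witnesses in [1, 6, 7] are built from such chains. We design $P$ so that every chain contains a halting computation.

Each copy in the chain forbids a bottom-left corner of $P$ in a certain region, because an occurrence of that corner would complete the copy. This is a variant of the exchange argument for decomposable patterns in [6]. We force the penultimate copy to forbid one small corner $C_1$ throughout the relevant region.

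The earlier copies carry versions of $C_1$ with a piece removed. Each version forbids its missing piece in a prescribed place. In this way a single pattern imposes enough constraints to simulate a machine.

## 2. Machines as rules on sets of integers

A two-counter machine has states $1,\dots,Q$ and two nonnegative integer counters. It starts in state $Q$ with zero counters and halts in state $1$. Every state other than $1$ has one instruction, of one of two kinds:

- increment a specified counter and move to a specified state;
- test a specified counter, moving to one specified state if it is zero, and otherwise decrementing it and moving to a second specified state.

By adding dummy states, we may assume that $Q\ge7$ and that every step changes the state. Put $N=Q+5\ge12$.

A set of integers $z_1<\dots<z_N$ *encodes* the configuration $(q,c_1,c_2)$ if
$$\{z_1,\dots,z_Q\}=z_1+(\{0,\dots,Q\}\setminus\{q\}),$$
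$$z_{Q+2}-z_{Q+1}=c_1+1,\qquad z_{Q+4}-z_{Q+3}=c_2+1.$$
So each counter has a *base* and a *pointer*. The last element is a *ceiling*. A set encodes at most one configuration.

A *rule* is a tuple $(d,I,O,J)$ with $I\cup O=[d]$ and $J\subseteq[d-1]$. Positions $k$ and $k+1$ are *tied* if $k\in J$. A *placement* of the rule is a strictly increasing map $y:[d]\to\mathbb Z$ that takes tied positions to consecutive integers. Its *input* is $y(I)$ and its *output* is $y(O)$. We use the following rules.

**Start.** Here $d=N$, $I=O=[N]$ and $J=[Q-1]\cup\{Q+1,Q+3\}$. Its input and output are equal and encode $(Q,0,0)$.

**Step.** There is one step rule for each branch of each instruction. Suppose the branch leads from $q$ to $q'$. The first $Q+1$ positions are tied consecutively. Among them, $I$ omits only position $q+1$ and $O$ omits only position $q'+1$. Next comes a group of positions for each counter, and finally a ceiling in $I\cap O$. Each group consists of a base in $I\cap O$, followed by:

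- for an untouched counter, a pointer in $I\cap O$;
- for a counter found to be zero, a pointer in $I\cap O$ tied to the base;
- for an increment, two tied positions, the first only in $I$ and the second only in $O$;
- for a decrement, two tied positions, the first only in $O$ and the second only in $I$.

In every placement, the input encodes a configuration to which this branch applies, and the output encodes the next configuration.

**Exit.** Here $d=N+1$, $I=[d]\setminus\{2\}$, $O=\{2\}$ and $J=[Q]$. Its input encodes a halting configuration.

**Stop.** Here $d=2$, $I=[2]$ and $O=J=\varnothing$. This auxiliary rule is needed only to finish the witness.

The start and step rules are called *full*. They satisfy $|I|=|O|=N$ and $1,d\in I\cap O$.

A *run of length $u$* consists of placements of $u$ full rules, the first being the start rule, followed by a placement of the exit rule. Each output must equal the next input. All placements in a run have the same least value and the same greatest value.

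**Lemma 3.** *If there is a run of length $u$, then $T<u$. If $T<\infty$, there is a run of length $T+1$.*

*Proof.* Along a run, step rules follow the computation, and further start rules change nothing. The exit rule shows that the machine has halted. Conversely, encode a halting computation using $z_1=0$, bases $Q+1$ and $Q+T+3$, and ceiling $Q+2T+5$. ∎

Number all the rules $2,\dots,m$, and put $K=N+3$.

## 3. The pattern

### 3.1. Conventions

We construct matrices $C_0,C_1,\dots,C_m$ and finally $P$. Each arises from the previous one by adding a *layer*, with new rows above and new columns on the right. The layers are numbered $0,\dots,m+1$. Rows and columns are always listed in order, and there are no entries other than those specified.

Layer $j$ has an *anchor row* $a_j$, which for $j\le m$ is the first row of $C_j$. Immediately below it is a *leaf row*. The only entry of that row lies in a column $p_j$ of weight one. This entry is the *leaf of type $j$*.

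Let $C_j^+$ be obtained from $C_j$ by replacing each of $p_0,\dots,p_j$ with two adjacent identical columns. To *attach* a matrix to layer $j$ is to add a copy of it whose first row is identified with $a_j$. Its other rows and columns are new unless stated otherwise, and their order is preserved. A *guard* is an attached copy of $C_0^+$.

For $j\le m$, layer $j$ has a column $\lambda_j$ with exactly 13 entries. From top to bottom, they lie in
$$a_j,\quad\text{a \emph{head} row},\quad\text{ten \emph{service} rows},\quad\text{a \emph{foot} row}.$$
For $j\ge1$, the foot is $a_{j-1}$. The first two service rows have weights $j+2$ and $m-j+2$. The other eight have weight two.

To *pin* a column is to put the second entry of one of these eight rows in it, using a different row for each pinned column. All remaining entries of service rows lie in new *filler* columns of weight one. The head and the foot also receive one filler entry each.

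A *link of type $j$* is $\lambda_j$ or any copy of it. Links and pins will make the embeddings in Section 5 rigid.

### 3.2. Layers 0 and 1

The matrix $C_0$ has

- rows: $a_0$, leaf row, head, service rows, foot, bottom row;
- columns: $p_0$, $\lambda_0$, fillers, $f_4,e_4,e_4',f_4'$.

The bottom row has entries in $e_4$ and $e_4'$. Pin $f_4$ and $f_4'$.

Layer 1 has

- rows: $a_1$, leaf row, *pair row*, head, a set $\Pi$ of $K$ rows, a set $\Gamma$ of $K$ rows, service rows, rows of a guard;
- columns:
$$f_1,e_1,f_1',\ \ f_2,e_2,e_2',f_2',\ \ f_3,e_3,e_3',f_3',\ \ \lambda_1,\ \text{fillers},\ \text{guard},\ l',\ l,\ p_1,\ r.$$

The anchor has entries in $e_1$ and $r$. The pair row has entries in $e_2$ and $e_2'$. The blocks $\Pi\times\{e_3,e_3'\}$ and $\Gamma\times\{l',l\}$ are filled with entries. Pin the eight columns $f_1,f_1',f_2,f_2',f_3,f_3',l,r$.

For $1\le t\le4$, call the entries strictly between $f_t$ and $f_t'$ *piece $t$*. Let $X_t$ be obtained from $C_1^+$ by deleting the columns of piece $t$ and the rows that thereby become empty.

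### 3.3. The rule layers

Let rule $j$ be $(d,I,O,J)$, where $2\le j\le m$. Layer $j$ has

- rows: $a_j$, leaf row, head $h$, row $s$, *upper store*, $y_1,\dots,y_d$, *lower store*, service rows, rows of a guard;
- columns:
$$\lambda_j,\ \text{fillers},\ \textit{left store},\ x,x',\ \text{guard},\ l,\ p_j,\ r,r',r'',\ w,w',v,\ \textit{right store}.$$

**The guard is omitted for the start rule.** The four stores are intervals of rows or columns, filled below. Names such as $l$ and $r$ are local to their layer. Add the following entries.

| Row | Columns |
|---|---|
| $a_j$ | $r,\ w'$ |
| $h$ | $r$ |
| $s$ | $x,\ x',\ w,\ w',\ v$ |
| $y_k$, for $k\in O$ | $r',\ r''$ |

We next define *tests*. These are conditions on a host matrix in which the layer is embedded, possibly without its leaf. Row and column names refer to their images.

- $\mathrm{Zero}(c,c')$: the anchor has no entry strictly between columns $c$ and $c'$.
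- $\mathrm{Box}(c,c';\beta,\sigma)$: no row strictly between rows $\beta$ and $\sigma$ has two entries strictly between $c$ and $c'$. We allow $\sigma=\infty$.
- $\mathrm{Bulk}(c,c')$: there is no $K\times2$ all-ones submatrix with columns strictly between $c$ and $c'$ and rows in $[y_1,y_d]$.

The tests of layer $j$ are:

**(T1)** $\mathrm{Zero}(x,x')$, $\mathrm{Zero}(r,r'')$ and $\mathrm{Zero}(w,w')$.

**(T2)** $\mathrm{Box}(l,r';\beta,\sigma)$, for all consecutive terms $\beta,\sigma$ of the increasing sequence $h,\ (y_k)_{k\in I},\ \infty$.

**(T3)** $\mathrm{Box}(x,v;y_k,y_{k+1})$, for $k\in J$.

**(T4)** For the start rule only: $\mathrm{Box}(l,w;h,y_1)$, $\mathrm{Box}(l,w;y_d,\infty)$ and $\mathrm{Bulk}(l,w)$.

For each test, with columns $c,c'$, attach a *scaffold*. This is a copy of the matrix $X_t$ in the table below, with $f_t,f_t'$ identified with $c,c'$. Its columns left of $f_t$ go consecutively into the left store. Its columns right of $f_t'$ go consecutively into the right store. Its non-anchor rows are placed as follows.

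| Test | Matrix | Rows |
|---|---|---|
| Zero | $X_1$ | All go into the lower store. |
| Box, $\sigma\ne\infty$ | $X_2$ | The leaf row and head of layer 1 are identified with $\beta$ and $\sigma$. The rest go into the lower store. |
| Bulk | $X_3$ | Those above $\Pi$ go into the upper store. The rest go into the lower store. |
| Box, $\sigma=\infty$ | $X_4$ | The last row, which is the foot of $\lambda_0$, is identified with $\beta$. The rest go into the upper store. |

In each case, a violation of the test supplies the missing piece in the required position. Therefore:

> **(S)** If a test fails, then $C_1$ embeds in the host matrix. Its anchor goes to the image of $a_j$, and none of its columns goes beyond the image of the last column of $C_j$.

### 3.4. The last layer

Let $L$ be the largest column weight in $C_m$. Attach to layer $m+1$ one copy of $C_j^+$ for each $j\in\{0,2,3,\dots,m\}$. **We do not attach $C_1^+$.** Each of these copies occupies consecutive columns and, apart from its anchor, consecutive rows. The layer has

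- rows: top row, $\rho_1,\dots,\rho_L$, $a_{m+1}$, leaf row, $\rho_0$, rows of the attached copies;
- columns: $\kappa,\ \alpha_0,\ \alpha_1,\ p_{\rm top},\ \alpha_2,\dots,\alpha_L$, columns of the attached copies, $p_{m+1}$.

For $0\le i\le L$, row $\rho_i$ has entries in $\kappa$ and $\alpha_i$. Column $\kappa$ also has entries in $a_{m+1}$ and $a_m$. The top row has a single entry, in $p_{\rm top}$, called the *top leaf*.

This completes $P$. The construction takes polynomial time, and $\|P\|=O(Q^4)$. We record four properties.

**(P1)** There is no empty row or column. The only leaves are those of types $0,\dots,m+1$ and the top leaf. Each is alone in its column. The leaves of types $0$ and $m+1$ lie in the first and last columns, respectively.

Indeed, the leaves in attached matrices were doubled. A row $y_k$ with $k\in I\setminus O$ is the head of a scaffold in (T2), so it also has at least two entries.

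**(P2)** For $j\le m$, the matrix $C_j$ is a bottom-left corner of $P$. In its columns, $P$ has no entry above $a_j$. Outside its columns, $P$ has no entry below $a_j$.

**(P3)** For $1\le j\le m+1$, both rows adjacent to the leaf of type $j$ have an entry left of that leaf. For $0\le j\le m$, the column immediately right of that leaf belongs to $C_j$ and has an entry in $a_j$. If also $j\ne1$, this column has an entry in the row immediately below the leaf, which is the head of $\lambda_j$.

**(P4)** The column $\kappa$ is the unique heaviest column. A column with an entry in some $a_j$ and more than two entries below $a_j$ is a link whose first entry is in $a_j$.

For the last claim, note that the columns $r$ and $w'$ of a rule layer each have two entries below their anchor. One was listed explicitly, and the other is a pin from (T1). Column $\kappa$ has two entries below $a_{m+1}$. All other non-link columns meeting an anchor have at most one entry below it.

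## 4. Every vertical witness contains a run

We prove Theorem 1(a). Let $M$ avoid $P$ and have an expandable row $o$.

### 4.1. The chain of copies

For each column $c$, choose an embedding $\psi$ of $P$ in $M$ with $(o,c)$ added. Since $o$ is empty, the new entry is the image of a leaf. We call $\psi$ a *copy*, and its *type* is the type of that leaf. All its other entries lie in $M$.

Let $l(\psi)$ and $r(\psi)$ be the images of the columns immediately left and right of the leaf, using $-\infty$ or $\infty$ if there is no such column. The columns strictly between them form the *gap* of $\psi$, which contains $c$. Since the leaf is alone in both its row and its column, we have:

> **(E)** In the gap of $\psi$, the matrix $M$ has no entry strictly between the images of the rows adjacent to the leaf. For the top leaf, this region is unbounded above.

Otherwise that entry could replace the leaf.

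Choose an inclusion-minimal family of copies whose gaps cover all columns. Order it from left to right as $\psi_0,\dots,\psi_\omega$, and write $l_i=l(\psi_i)$ and $r_i=r(\psi_i)$. Then, for $0\le i<\omega$,
$$l_i<l_{i+1}<r_i<r_{i+1}. \tag{2}$$
By (P1), $\psi_0$ has type $0$ and $\psi_\omega$ has type $m+1$. No other copy in the chain has either type.

No copy in the chain has top type. Indeed, the gap of the first such copy $\psi_i$ would contain $r_{i-1}$. That column has an entry above $o$ by (P3), contrary to (E).

Let $a$ be the nearest nonempty row above $o$, and let $b$ be the nearest nonempty row below $o$.

**Lemma 4.** *Every $\psi_i$ maps the anchor of its type to $a$. If $\psi_1,\dots,\psi_u$ all have rule types, then each maps the head $h$ of its layer to $b$.*

*Proof.* The leftmost entry of row $a$ lies in the gap of some $\psi_i$. By (E), this copy maps its anchor to $a$. If $i\ne0$, then (P3) gives an entry of row $a$ further left. Hence $i=0$. The same argument for row $b$ shows that $\psi_0$ maps its head to $b$.

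Now use induction along the chain. By (P3), column $r_i$ has an entry in $a$. It lies in the next gap, so (E) forces the next anchor to be $a$. The same induction applies to $b$ as long as the types after $\psi_0$ are rule types. ∎

In particular, $(a,r_i)$ is an entry for every $i<\omega$. Call an embedding of $C_j$ in $M$ *anchored* if it maps $a_j$ to $a$.

**Lemma 5.** *Suppose $\psi_i$ has type $j\le m$. Every anchored embedding of $C_j$ in $M$ ends strictly right of the image under $\psi_i$ of the last column of $C_j$.*

*Proof.* Otherwise use the anchored embedding on the rows and columns of $C_j$, and use $\psi_i$ on the remaining rows and columns. The two embeddings agree on $a_j$, and the resulting maps are increasing. By (P2), they embed $P$ in $M$. ∎

For a copy of rule type $j$, its *tests* are those of layer $j$. We write $x_i,w_i,s_i$, and so on, for the images under $\psi_i$ of the named columns and rows of that layer. Its *input rows* and *output rows* are the images of the $y_k$ with $k\in I$ and $k\in O$, respectively.

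**Lemma 6.** *The copy $\psi_1$ has the start type, and $\psi_{\omega-1}$ has type $1$. All tests of all copies of rule type in the chain hold in $M$.*

*Proof.* By Lemma 5 for $\psi_0$, every anchored embedding of $C_0$ ends right of $r_0$. Every layer $1,\dots,m+1$, except the start layer, has a guard left of its leaf. Since $l_1<r_0$, the copy $\psi_1$ has the start type.

The last copy supplies an anchored embedding of each $C_j$, $j\ne1$, in columns at most $l_\omega$. Hence, if $\psi_i$ has type $j\notin\{1,m+1\}$, Lemma 5 gives
$$\psi_i(\text{last column of }C_j)<l_\omega. \tag{3}$$
In particular, $r_i<l_\omega$. Since $r_{\omega-1}>l_\omega$, the penultimate copy has type $1$.

Lemma 5 for that copy shows that there is no anchored embedding of $C_1$ in columns at most $l_\omega$. By (3) and (S), a failed test would give one. ∎

### 4.2. Reading the computation

**Lemma 7.** *Suppose $\psi_1,\dots,\psi_{i+1}$ have rule types, where $i\ge1$. Every output row of $\psi_i$ is an input row of $\psi_{i+1}$.*

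*Proof.* Column $r_{i+1}$ lies right of $r_i$ and has an entry in $a$. The test $\mathrm{Zero}(r_i,r_i'')$ therefore gives
$$l_{i+1}<r_i'<r_i''\le r_{i+1}<r_{i+1}'.$$
Each output row of $\psi_i$ lies below $b$ and has entries in $r_i'$ and $r_i''$. By (T2) for $\psi_{i+1}$, it must be an input row. ∎

**Lemma 8.** *Suppose $\psi_1,\dots,\psi_u$ have rule types and map their rows $y_1$ to the same row. Then $x_i\le l_1$ and $w_i\ge r_u$ for $1\le i\le u$.*

*Proof.* Let $(c,c')$ be $(x_i,x_i')$ or $(w_i,w_i')$, and suppose that $l_1<c<r_u$. Then $c$ lies in the gap of some $\psi_k$ with $1\le k\le u$. Since $(a,r_k)$ is an entry, (T1) gives $c'\le r_k<r_k'$.

Thus row $s_i$ has two entries strictly between $l_k$ and $r_k'$. This row lies strictly between $b$ and the common row $y_1$, contrary to (T2) for $\psi_k$.

So neither $x_i$ nor $w_i$ lies in $(l_1,r_u)$. Since $x_i<r_u$ and $w_i>l_1$, the claim follows. ∎

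Now let $u$ be maximal such that $\psi_1,\dots,\psi_u$ have full rule types. Lemma 6 gives $1\le u\le\omega-2$. Full rules have $N$ inputs and $N$ outputs. By Lemma 7, consecutive output and input sets are therefore equal. These copies share their row $y_1$, so Lemma 8 gives $w_1\ge r_u$.

**Lemma 9.** *The copy $\psi_{u+1}$ has the exit type.*

*Proof.* The other possibilities are the stop type and type $1$. The stop rule has only two inputs, so Lemma 7 excludes it.

Suppose the type is $1$, and consider the image of the block $\Gamma\times\{l',l\}$. It lies right of the guard of this copy. That guard ends right of $r_0>l_1$, by Lemma 5. The last column of the block is $l_{u+1}<r_u\le w_1$.

We therefore have a $K\times2$ all-ones submatrix strictly between $l_1$ and $w_1$. Its rows lie strictly below the image of the pair row, and hence strictly below $b$. The two Box tests in (T4) force all these rows into the interval $[y_1,y_d]$ of $\psi_1$. This contradicts its Bulk test. ∎

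The exit rule has $N$ inputs, so the input rows of $\psi_{u+1}$ are exactly the output rows of $\psi_u$. Lemma 8 now applies to $\psi_1,\dots,\psi_{u+1}$.

Let $Y$ be the set of all output rows of these $u+1$ copies. Every row $y_k$ of each of them belongs to $Y$. This is because the start rule has $I=O$, and each later input is the preceding output.

Let $1\le i,i'\le u+1$. Lemma 8 gives $x_i\le l_1$ and $w_i'>w_i\ge r_{i'}$. Since $(a,w_i')$ is an entry, (T1) for $\psi_{i'}$ gives
$$x_i<r_{i'}'<r_{i'}''\le w_i'<v_i.$$
Thus every row of $Y$ has two entries strictly between $x_i$ and $v_i$. By (T3), tied positions of $\psi_i$ correspond to consecutive elements of $Y$.

Replacing each row by its rank in $Y$ therefore gives a run of length $u$. By Lemma 3, $T<u$. Row $a$ has the distinct entries $(a,r_1),\dots,(a,r_u)$, so $M$ has weight at least $T$. This proves Theorem 1(a). ∎

## 5. A halting computation gives a witness

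Assume $T<\infty$, and fix a run of length $u=T+1$. We construct a matrix $V$ for the expandable row and a matrix $H$ for the expandable column. We then place them diagonally, as in [1, 6].

### 5.1. The matrix $V$

Take copies $\psi_0,\dots,\psi_{u+4}$ of $P$ with the following types.

| Copy | $\psi_0$ | $\psi_1,\dots,\psi_u$ | $\psi_{u+1}$ | $\psi_{u+2}$ | $\psi_{u+3}$ | $\psi_{u+4}$ |
|---|---|---|---|---|---|---|
| Type | $0$ | the full rules of the run | exit | stop | $1$ | $m+1$ |

From a copy of type $j$, delete the row and column of the leaf of type $j$. Call layer $j$ its *own layer* and, for $j\le m$, call $\lambda_j$ its *own link*. We use $l_i,r_i,s_i$, and so on, as in Section 4.

The matrix $V$ is the union of these copies. **No columns are shared.** We make exactly the following identifications of rows.

- In every copy, the rows immediately above and below the deleted leaf become common rows $a$ and $b$.
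- For $1\le i\le u+1$, the rows $y_k$ of the own layer become the integers given by the corresponding placement in the run. Call these *integer rows*.
- The twelve rows of $\psi_0$ below its head become, in order, the first twelve input rows of $\psi_1$.
- The rows $y_1,y_2$ of the stop copy become $s_1$ and the output row of the exit copy, respectively.

Order the rows as follows, preserving the order within each copy:

1. the rows above $a$, copy by copy;
2. row $a$, a new empty row $o$, and row $b$;
3. the rows strictly between $h$ and $y_1$ in the own layer of the stop copy, followed by the corresponding rows of $\psi_1,\dots,\psi_{u+1}$;
4. the integer rows, in increasing order;
5. all remaining rows, copy by copy.

For $2\le i\le u+3$, let $g_i$ be the last column of the guard listed in the own layer of $\psi_i$. Order the columns in five groups.

**(I)** For $i=2,\dots,u+3$ in turn, all columns of $\psi_i$ before $g_i$. Then all columns of $\psi_1$ before $l_1$.

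**(II)** Column $l_1$. Then the columns of $\psi_0$ up to and including $f_1$, the first column of layer 1. Then $g_2,\dots,g_{u+3}$, and finally $l'_{u+3}$.

**(III)** The columns $l_{i+1},r_i,r_i',r_i''$, for $i=1,\dots,u+1$ in turn. Then
$$w_1,\ w_1',\ l_{u+3},\ r_{u+2},\ r_{u+2}',\ r_{u+2}''.$$

**(IV)** The remaining columns of $\psi_0,\dots,\psi_{u+2}$, copy by copy.

**(V)** All columns of $\psi_{u+4}$, followed by the remaining columns of $\psi_{u+3}$.

These orders respect every copy. We have $l_0=-\infty$, $r_{u+4}=\infty$, and $l_{i+1}<r_i$ throughout. The gaps therefore cover all columns, and adding any entry in row $o$ creates an embedding of $P$.

The scaffolds whose anchor is row $a$ are of two kinds. They belong either to the own layers of $\psi_1,\dots,\psi_{u+2}$, or to the top layers of the matrices $C_j^+$ attached to the own layer of $\psi_{u+4}$.

**Lemma 10.** *The test of every such scaffold holds in $V$. The Bulk tests hold even without their restriction on the rows.*

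*Proof.* First consider the own layers of $\psi_1,\dots,\psi_{u+2}$.

For (T1), the pairs $x_i,x_i'$ and $w_i,w_i'$ are adjacent. The only column between $r_i$ and $r_i''$ is $r_i'$, which has no entry in $a$. For (T3), tied rows are adjacent in $V$.

For the other tests, we list the rows below $b$ that have two entries in groups (II) and (III). They arise only from:

- the columns of $\psi_0$, whose entries below $b$ lie in input rows of $\psi_1$;
- the output entries in the columns $r_i',r_i''$;
- the entries of row $s_1$ in $w_1,w_1'$;
- the block $\Gamma\times\{l',l\}$ of $\psi_{u+3}$.

Every other entry below $b$ in these groups is a pin. It lies in an unshared row whose other entry is outside these groups.

It follows that a row below $b$ with two entries strictly between $l_i$ and $r_i'$ is:

- an input row of $\psi_1$, if $i=1$;
- an output row of $\psi_{i-1}$, if $2\le i\le u+1$;
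- row $s_1$ or the output row of the exit copy, if $i=u+2$.

In each case it is an input row of $\psi_i$. This proves (T2).

The interval $(l_1,w_1)$ excludes $w_1$, $w_1'$ and $l_{u+3}$. So the only rows with two entries in it are $a$, $b$ and integer rows. All integer rows lie in the interval $[y_1,y_d]$ of $\psi_1$, which proves the Box tests in (T4). Each column in $(l_1,w_1)$ has at most $N$ entries in integer rows. Two such columns therefore have at most $N+2<K$ common rows, which proves the strengthened Bulk test.

Now consider an attached $C_j^+$ in $\psi_{u+4}$. Its columns and its non-anchor rows are consecutive in $V$, and contain no additional entries. Tests (T1) and (T3) hold as before. Between $l$ and $w$ lie only the two copies of $p_j$ and the columns $r,r',r''$. Below $h$, only output rows have two entries there, and those entries lie in $r'$ and $r''$. This proves (T2) and the Box tests in (T4). Any two of these five columns have at most $N$ common rows, which proves the strengthened Bulk test. ∎

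### 5.2. The matrices $H$ and $M$

Let $A$ be $P$ without the row and column of its top leaf. Let $B$ be $P$ without its bottom row and the columns $e_4,e_4'$.

Place all rows of $B$ above all rows of $A$. Identify the columns $f_4,f_4'$ of $B$ with the columns $\alpha_1,\alpha_2$ of $A$, respectively. Merge the other columns in any way that respects both orders. Between the two shared columns, insert one empty column $c^*$. Also insert there, for each row of $A$, a column with a single entry in that row. Call the result $H$, and put
$$M=\begin{pmatrix}0&V\\H&0\end{pmatrix}.$$

An entry added to $c^*$ above the rows of $A$ completes $A$ to $P$. An entry added to $c^*$ in a row of $A$, together with the inserted entry in that row, completes $B$ to $P$.

An entry added anywhere in row $o$ also creates $P$, since the columns of $H$ lie in the gap of $\psi_0$.

We used $T+8$ copies of $P$, one further row, and at most $\|P\|$ further columns. Hence $\|M\|\le(T+9)\|P\|$. It remains to prove that $M$ avoids $P$.

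### 5.3. Avoidance

Suppose $\phi$ embeds $P$ in $M$. We repeatedly use the following observation.

> **(R)** If $\phi$ maps a row or column to one of the same weight, it maps their entries to one another in order.

By (P4), $\phi(\kappa)$ is the column $\kappa$ of $A$, of $B$, or of some $\psi_i$. Every other column of $M$ is lighter.

**Suppose it belongs to $A$.** By (R), $\phi$ maps $\rho_1,\rho_2$ to those rows of $A$. Apart from their entries in $\kappa$, these rows have entries only in the closed interval between the two shared columns. So $\phi(\alpha_1)$ and $\phi(\alpha_2)$ lie in that interval. The top leaf must then map strictly between the shared columns and above all rows of $A$. There is no entry there.

**Suppose it belongs to $B$.** Apply (R) successively to
$$\kappa,\ a_m,\ \lambda_m,\ a_{m-1},\ \dots,\ a_0,\ \lambda_0,$$
and then to the service rows of $\lambda_0$. It follows that $\phi$ maps $f_4$, $f_4'$ and the foot of $\lambda_0$ to their counterparts in $B$. The bottom row of $P$ now requires two entries in one row strictly between the shared columns. There are none.

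**Thus $\phi(\kappa)=\psi_i(\kappa)$ for some $i$.** Let $j$ be the type of $\psi_i$. If $j=m+1$, then (R) maps the two rows adjacent to the leaf of type $m+1$ to $a$ and $b$. This is impossible, because only the empty row $o$ lies between them.

So $j\le m$. Write $\lambda_{m+1}=\kappa$. The rows of $\psi_i$ above $a$ are unshared, as are all its columns. Applying (R) along $\lambda_{m+1},a_m,\lambda_m,\dots,\lambda_{j+1}$ gives
$$\phi(\lambda_{j+1})=\psi_i(\lambda_{j+1}),\qquad \phi(a_j)=a. \tag{4}$$

The column $\lambda^*=\phi(\lambda_j)$ has an entry in $a$ and at least twelve entries below it. By (P4), it is a link whose first entry is in $a$. All links have the same weight. By (R), $\phi$ therefore maps the head, service rows and foot of $\lambda_j$ to those of $\lambda^*$.

The head of $\lambda^*$ cannot be $b$, since the leaf of type $j$ lies between $a_j$ and the head of $\lambda_j$. Thus $\lambda^*$ is not the own link of any of $\psi_0,\dots,\psi_{u+2}$.

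Every other link starting in $a$ has unshared service rows. If $\lambda^*$ has type $j'$, comparing the first two service rows gives
$$j+2\le j'+2,\qquad m-j+2\le m-j'+2.$$
Hence $j'=j$. By (R), every column pinned to $\lambda_j$ maps to the corresponding column pinned to $\lambda^*$. Four cases remain.

**Case 1: $j\ge2$.** Since $\lambda^*$ is not an own link, it belongs to $\psi_{u+4}$ and lies in group (V). By (4), $\phi(\lambda_{j+1})$ lies in group (IV). This contradicts $\lambda_j<\lambda_{j+1}$.

**Case 2: $j=0$.** The column $f_1$ is pinned to $\lambda_1$, so (4) and (R) give $\phi(f_1)=\psi_0(f_1)$. The link $\lambda^*$ belongs to a guard, and $\phi(f_4')$ is the last column of that guard.

This column is one of the $g_k$, or lies in the right store of an own layer, or belongs to $\psi_{u+4}$. Here we use that the guard inside a scaffold lies right of all four pieces. In every case, $\phi(f_4')>\psi_0(f_1)$. This contradicts $f_4'<f_1$.

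**Case 3: $j=1$, and $\lambda^*$ is the own link of $\psi_{u+3}$.** The pins fix $f_2$ and $f_2'$. Between their images lie just two columns, whose only entries are in $b$. Thus the pair row maps to $b$. The leaf of type $1$ must then map into the empty row $o$, which is impossible.

**Case 4: $j=1$, and $\lambda^*$ belongs to a scaffold.** This is the only remaining possibility, because $C_1^+$ was not attached to the last layer. Let the scaffold be a copy of $X_t$, for a test with columns $c,c'$.

If $t\le3$, the pins give $\phi(f_t)=c$ and $\phi(f_t')=c'$. For $t=1$, the image of piece 1 violates the Zero test. For $t=3$, the image of piece 3 violates the strengthened Bulk test.

For $t=2$, the head of $\lambda_1$ maps to $\sigma$. The pins also fix the columns $l,r$ of layer 1. Between their images lie only the scaffold's two copies of $p_1$, whose only entries are in row $\beta$. The leaf row therefore maps to $\beta$. So the image of the pair row violates $\mathrm{Box}(c,c';\beta,\sigma)$.

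For $t=4$, apply (R) to the foot $a_0$ of $\lambda_1$, then to $\lambda_0$, and then to its service rows. The corresponding rows and column of the scaffold have no additional entries. Hence the foot of $\lambda_0$ maps to $\beta$, and $f_4,f_4'$ map to $c,c'$. The image of the bottom row violates $\mathrm{Box}(c,c';\beta,\infty)$.

Each of these violations contradicts Lemma 10. Therefore $M$ avoids $P$, so it is a witness. This proves Theorem 1(b). ∎
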